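\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{unnumberedremark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}
\title[Conifold factorization and eigenvalue integrals]{Conifold factorization and\\ the eigenvalue integral of the normalization}
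\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the regular part of the free energies of topological recursion near a spectral curve with any number of nodes. It is the genus expansion of a formal Hermitian matrix integral with one matrix for each node. The integrand is the wave function of the normalization, and the 't~Hooft parameters are the vanishing periods. This evaluates the interaction graph sum in the one-node factorization theorem of Chen, Chen, Fang and Zong, with no use of the bidifferential of the smooth fibers. The same integral gives all correlators and the genus-one free energy. For the canonical smoothing of an irreducible curve it also gives genus zero, and it depends on the central fiber alone. The factorization holds without transversality or simple ramification, on a neighborhood independent of the genus. As applications we obtain an all-genus Coulomb gas formula for Hitchin spectral curves, and one-matrix formulas for the conifold expansions of local $\mathbb P^2$, $\mathbb F_0$ and $\mathbb F_1$.
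\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

When a cycle of a spectral curve shrinks, the free energies $F_g$ of Eynard--Orantin recursion \cite{EO} become singular in its period $t$. The conifold gap \cite{GV,HK} predicts that for $g\ge2$ the whole polar part is
\[
 C_gt^{2-2g},\qquad C_g=\frac{B_{2g}}{2g(2g-2)},
\]
where $B_{2g}$ is a Bernoulli number. Iorgov--Iwaki--Lisovyy--Zhuravlov \cite{IILZ} proved this for the Painlev\'e~I curve, and Chen--Chen--Fang--Zong \cite{Gap} for one-node degenerations of toric mirror curves. In \cite[Section~3.4]{Fac} the latter authors went on to describe the regular part. For a transverse smoothing of a single node with non-vertical branches, and simple ramification elsewhere, they showed that
\begin{equation}\label{eq:old}
 F_g(\cS_t)=C_gt^{2-2g}+F_g(\cB)+\sum_{k\ge1}I_{g,k}t^k,\qquad g\ge2,
\end{equation}
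where the \emph{background} $\cB$ is the normalization of the central fiber. Each $I_{g,k}$ is a finite graph sum. Its leaves and edges carry Taylor coefficients of the one-form and the bidifferential of the smooth fibers, so the sewing problem has to be solved before the sum can be evaluated. Their later paper \cite{Swap} derives the gap and the constant term at one toric node from the $x$-$y$ swap.

Physics suggests a closed answer. In a matrix model a node is an empty saddle point, and one opens it by moving eigenvalues there. Mari\~no--Schiappa--Weiss computed the resulting instanton amplitudes in the one-matrix model, both as saddle-point integrals \cite{MSW1} and by degenerating two-cut free energies \cite{MSW2}. Kazakov--Kostov \cite{KK} treated double points in the two-matrix model. Eynard--Garcia-Failde--Gregori--Lewa\'nski--Schiappa \cite{EGGLS} expressed instanton amplitudes as integrals of the wave function of topological recursion, and a relation with the pinched multi-cut recursion is discussed in \cite[Section~4.3]{KRSST}. In topological string theory the corresponding idea is the geometric transition, in which $N$ branes at a conifold point are traded for a period $t=N\hbar$ \cite{DV1,ADKMV}.

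These arguments start from a matrix model or from string theory. We prove the identity they suggest for general spectral curves, where no underlying matrix model is given.

\subsection{Statement of the main results}

Let $\cS_b$ be a family of spectral curves over a polydisc, whose central fiber has nodes $a=1,\dots,\delta$ (Definition~\ref{def:family}). The dual graph is arbitrary, the vanishing periods $t_a(b)$ need not be coordinates, and ramification points may have any order. The family is \emph{standard} if no branch of a node is vertical and no ramified puncture has a moving branch value.

Write the spectral one-form near node $a$ as $\lambda=y\,du$, with $u=0$ at the node, and put $\omega_{0,1}=-\lambda$. Let $p_a^\pm(u)$ be the two nearby points of $\cB$ over $u$, and let $\mu_a\ne0$ be the slope $dy/du$ at $p_a^+(0)$ minus the slope at $p_a^-(0)$. Introduce eigenvalues $u_{a,1},\dots,u_{a,N_a}$ and a chain $D$, by setting
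\begin{equation}\label{eq:D}
 \int_D=\sum_{a,i}\Bigl(\int_{p_a^+(0)}^{p_a^+(u_{a,i})}-\int_{p_a^-(0)}^{p_a^-(u_{a,i})}\Bigr).
\end{equation}
A \emph{source} is a function $f$ near the ramification points and node preimages of $\cB$, and $\pair f\omega$ is the sum of the residues of $f\omega$ at these points. Define
\begin{equation}\label{eq:action}
 S=\frac1\hbar\int_D(\omega^{\cB}_{0,1}+df)+\frac12\int_D\!\int_DB^{\rm reg}
 +\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2}}{n!}
 \Bigl(\pair f\cdot+\hbar\int_D\Bigr)^{\otimes n}\omega^{\cB}_{g,n}.
\end{equation}
Here $B^{\rm reg}$ is the bidifferential of $\cB$, with $du\,du'/(u-u')^2$ subtracted when both points lie near the same node preimage. The formal eigenvalue integral of $e^S$ has a genus expansion
\begin{equation}\label{eq:G}
 G=\log\frac{\int e^{S}\prod_a\Delta(u_a)^2\prod_{a,i}du_{a,i}}
 {\int e^{-\sum\mu_au_{a,i}^2/2\hbar}\prod_a\Delta(u_a)^2\prod_{a,i}du_{a,i}}
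 =\sum_{g\ge0}\hbar^{2g-2}G_g(t,f),\qquad t_a=\hbar N_a,
\end{equation}
where $\Delta$ is the Vandermonde determinant. The series $G_g$ depend only on the central fiber. The family enters through its periods and through a source $f_b$, which is a linear projection of $\lambda_b-\lambda_0$; see \eqref{eq:source}.

\begin{introtheorem}[Eigenvalue factorization; Theorem~\ref{thm:main}]
For a standard nodal spectral family there are functions $\cI_g$, $g\ge1$, holomorphic on a common neighborhood of $b=0$ and zero at $b=0$, such that on the smooth fibers
\begin{equation}\label{eq:main}
 F_g(\cS_b)=\sum_aC_gt_a^{2-2g}+F_g(\cB)+\cI_g(b)\quad(g\ge2),\qquad
 dF_1=-\frac1{12}\sum_a\frac{dt_a}{t_a}+d\cI_1 .
\end{equation}
The Taylor series of $\cI_g$ is $G_g(t(b),f_b)$. The derivatives of $G_g$ in $f$ give the Taylor series of all correlators $\omega_{g,n}(\cS_b)$.
\end{introtheorem}

For $g\ge2$, the factorization \eqref{eq:main} also holds for families that are not standard (Proposition~\ref{prop:nonstandard}). At a vertical node, $\cI_g$ is an average of such integrals over nearby projections.

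An irreducible curve with non-vertical nodes has a \emph{canonical smoothing} $\cS_t$, which opens the nodes while fixing the other $A$-periods and the singularities of $\lambda$. Let $\psi$ be the wave function \eqref{eq:psi} of $\cB$ at the divisor $\sum_{a,i}(p_a^+(u_{a,i})-p_a^-(u_{a,i}))$. Let $\cW_N(\hbar)=1+O(\hbar)$ be the saddle-point expansion of $\int\psi$ at the nodes, divided by its leading term.

\begin{introtheorem}[Geometric transition; Theorem~\ref{thm:transition}]
For the canonical smoothing, $F_0=\frac12\sum_at_a^2\log t_a+\cI_0$ modulo quadratic polynomials, with $\cI_0=O(|t|^3)$ holomorphic. For every $N\in\mathbb Z_{\ge0}^\delta$,
\begin{equation}\label{eq:transition}
 \exp\sum_{g\ge0}\hbar^{2g-2}\cI_g(N\hbar)=\cW_N(\hbar)\qquad\text{in }\mathbb C[[\hbar]].
\end{equation}
\end{introtheorem}

For a canonical smoothing of one node, the graph sums in \eqref{eq:old} are therefore
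\[
 I_{g,k}=[\hbar^{2g-2+k}N^k]\log\cW_N .
\]
This covers the three Gromov--Witten examples of \cite{Fac} (Corollary~\ref{cor:gw}). When the normalization is a union of copies of the base curve, its stable correlators vanish and \eqref{eq:G} is a Coulomb gas integral. In this way we obtain a large $N$ duality for Hitchin spectral curves in all genera (Corollary~\ref{cor:hitchin}).

\begin{unnumberedremark}
All integrals are formal in $\hbar$, and singularities worse than nodes are not treated. Several ingredients are borrowed. The normal form of the neck and its rescaling come from \cite{Gap,Fac}. Fixed contours around colliding ramification points are used in \cite{BBCKS,IILZ,Gap}. The splitting of one-forms in Lemma~\ref{lem:split} follows Kontsevich--Soibelman \cite{KS}. Proposition~\ref{prop:SD} adapts the screening-charge argument for matrix models \cite{MMM}, and multi-trace integrals of the type \eqref{eq:G} were studied by Borot \cite{Bor}.
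\end{unnumberedremark}

\subsection{Outline of the paper}

Section~\ref{sec:data} fixes the hypotheses, defines the source, and shows that the correlators are holomorphic across the discriminant. In Section~\ref{sec:integral} we show that the eigenvalue integral solves the same loop equations, which identifies the correlators. We then compare the free energies by shrinking the necks at constant periods, and deduce the factorization theorem. Section~\ref{sec:app} treats the canonical smoothing and the applications.

\subsection{Use of artificial intelligence}

This paper was written by an AI system, Claude. It has not been refereed.

\section{Spectral data and loop equations}\label{sec:data}

\subsection{Conventions and hypotheses}

A spectral curve $\cS=(\Sigma,\pi,\lambda,B)$ consists of the following data. The curve $\Sigma$ is smooth, compact and possibly disconnected, and $\pi$ is a finite map to a compact Riemann surface $X$. The fundamental bidifferential $B$ is normalized on a system of $A$-cycles and is zero between components. Some ramification points of $\pi$ are \emph{recursion points}. The others, which in examples lie at punctures, are \emph{inert}. Near a recursion point, $\lambda=y\,du$, where $u$ is a coordinate on $X$ and $y$ is holomorphic with $dy\ne0$. The setting of \cite{Fac} is $X=\mathbb P^1$, $\lambda=y\,dx$, and $\pi=x$ or $e^x$.

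Let $w=(w_{g,n})_{g\ge0,n\ge1}$ be a system of symmetric differentials. Put $\widetilde w_{0,1}=w_{0,1}+Y\,du$ for an indeterminate $Y$, and $\widetilde w_{g,n}=w_{g,n}$ otherwise. For points $z_1,\dots,z_r$ over $u$ and a set $I$ of $n$ further points, set
\begin{equation}\label{eq:loop}
 \cE_g[w](u,Y;I)=\sum_{\{K_1,\dots,K_k\}}\ \sum_{\substack{I_1\sqcup\dots\sqcup I_k=I\\ g_1+\dots+g_k=g+k-r}}\ \prod_{j=1}^k\widetilde w_{g_j,|K_j|+|I_j|}(K_j,I_j).
\end{equation}
The first sum is over partitions of $\{z_1,\dots,z_r\}$ into nonempty sets, and the $I_j$ may be empty. The numbers $2g_j-2+2|K_j|+|I_j|$ are nonnegative, vanish only for factors of type $(0,1)$, and add up to $2g+n$. Hence for $(g,n)\ne(0,0)$,
\begin{equation}\label{eq:leading}
 \cE_g[w]=\sum_{j=1}^rw_{g,n+1}(z_j,I)\prod_{k\ne j}\widetilde w_{0,1}(z_k)+\cE'_g[w],
\end{equation}
where $\cE'_g$ involves only the $w_{h,m}$ with $2h+m<2g+n+1$.

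Put $\omega_{0,1}=-\lambda$ and $\omega_{0,2}=B$. For $2g-2+n>0$ let $\omega_{g,n}$ be the correlators of Eynard--Orantin \cite{EO}, or of Bouchard--Eynard \cite{BE} if the ramification is not simple. We use two known properties; see \cite{EO,BEO} for simple ramification and \cite{BBCCN} in general.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The stable correlators are symmetric and meromorphic. Their poles lie at the recursion points $q$ and have no residues, and
$\omega_{g,n+1}(p,I)=\sum_q\Res_{z=q}\bigl(\int_q^zB(p,\cdot)\bigr)\omega_{g,n+1}(z,I)$.
\item\label{R2} If $z_1,\dots,z_r$ are the sheets through a recursion point $q$, then $\cE_g[\omega]/du^r$ is holomorphic in $u$ at $\pi(q)$, for all $g$ and $I$.
\end{enumerate}
With local primitives $\Phi$ of $\omega_{0,1}$, the free energies are given by
\begin{equation}\label{eq:Fg}
 F_g=\frac1{2-2g}\sum_q\Res_q\Phi\,\omega_{g,1}\quad(g\ge2),\qquad
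 \partial F_1=\sum_q\Res_q(\partial\Phi)\,\omega_{1,1}.
\end{equation}
Here $\partial$ is any parameter derivative, always taken at fixed $\pi$. The signs agree with \cite{Fac}. The Gaussian curve $v^2=u^2-\tau$, $\lambda=mv\,du$ has period $t=m\tau/2$, and
\begin{equation}\label{eq:gauss}
 F_g=C_gt^{2-2g},\qquad dF_1=-\frac{dt}{12t}.
\end{equation}
For the first formula see \cite{HZ}, \cite[Theorem~4.9]{IKT} and \cite[Section~2.2]{Fac}. The second follows by inserting $\omega_{1,1}=t^{-1}z^3dz/(z^2-1)^4$, where $z=(u+v)/\sqrt\tau$, into \eqref{eq:Fg}.

\begin{definition}\label{def:family}
A \emph{nodal spectral family} over a polydisc $T\ni0$ is a proper flat holomorphic family of connected curves $\Sigma_b$, smooth for generic $b$, with finite maps $\pi:\Sigma_b\to X$ holomorphic on the total space, and with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The singularities of $\Sigma_0$ are $\delta\ge0$ ordinary nodes. A set $R$ of ramification points in its smooth locus is given. The other ramification points in that locus are inert, and they persist in the family with constant order.
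\item\label{cond:embed} Near each node and each point of $R$ we have $\lambda_b=y\,du$, where $y$ is holomorphic on the total space and $(u,y)$ embeds the germ of $\Sigma_0$ in $\mathbb C^2$.
\item The bidifferential $B_b$ has zero periods on the vanishing cycles and on $A$-cycles inherited from the normalization $\widetilde\Sigma$ of $\Sigma_0$.
\end{enumerate}
The recursion points of a smooth fiber are its ramification points near $R$ or near a node. The \emph{background} $\cB$ is $\widetilde\Sigma$ with the induced data, and from now on $B$ denotes its bidifferential. The family is \emph{standard} if $\pi$ is unramified at all node preimages $p_a^\pm$ and the inert branch values do not depend on $b$.
\end{definition}

Condition \ref{cond:embed} says that $dy\ne0$ on $R$ and that the two branches of each node are smooth and transverse in the $(u,y)$-plane. The families of \cite[Definition~2.1]{Fac} are nodal spectral families. Indeed, no ramification point approaches a puncture there, so the order of $dx$ at each puncture is constant.

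Families are standard except in Subsection~\ref{subsec:nonstandard}. We write $T^*$ for the set of smooth fibers. We shrink $T$ finitely many times, never in a way that depends on $g$ or $n$.

\subsection{Blocks and sources}

Let $\kappa$ be a node or a point of $R$. Center $u$ at $\pi(\kappa)$ and scale it so that $|u|<2$ is a small disc. The \emph{block} at $\kappa$ is the part of $\Sigma_b$ near $\kappa$ over this disc. The total space is Cohen--Macaulay, so its structure sheaf is free over the functions of $(u,b)$. By \ref{cond:embed} and Nakayama's lemma, a basis is $1,y,\dots,y^{r-1}$. The block is therefore a plane curve $H(u,y,b)=0$, with $H$ monic of degree $r$ in $y$. For $\kappa\in R$ it is a smooth disc. At node $a$ we have $r=2$, and Weierstrass preparation gives the \emph{neck}
\begin{equation}\label{eq:neck}
 v^2=(u-e_a(b))^2-\tau_a(b),\qquad y=y^{\rm ev}_a(u,b)+M_a(u,b)v .
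\end{equation}
Here $M_a$ has no zeros, $e_a(0)=\tau_a(0)=0$, and $v=\pm u$ on the branch through $p_a^\pm$. Thus $\mu_a=2M_a(0,0)$.

We may assume that the branch values of all blocks lie in $|u|<1/2$. Let $\Sigma^\circ$ be the complement in $\Sigma_b$ of the parts of the blocks over $|u|\le1/2$. The map $\pi$ identifies $\Sigma^\circ$ with a fixed open subset of $\widetilde\Sigma$. The annuli in which $\Sigma^\circ$ meets the blocks are the \emph{collars}. In $\widetilde\Sigma$ each collar lies in a \emph{disc}, whose \emph{center} is a point of $R$ or a node preimage. For a function $\phi$ and a one-form $\eta$ on the collars put
\[
 \pair\phi\eta=\frac1{2\pi i}\oint\phi\,\eta ,
\]
where the contour consists of one positively oriented circle in each collar.

The vanishing period $t_a$ is $(2\pi i)^{-1}\oint\omega_{0,1}$ on the collar of $p_a^+$. Expanding $v$ there gives
\begin{equation}\label{eq:period}
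 t_a=\tau_a\,c_a(e_a,\tau_a,b),\qquad c_a(0,0,b)=\tfrac12M_a(0,b),
\end{equation}
with $c_a$ holomorphic in its three arguments. So $T^*=\{\prod_at_a\ne0\}$. Let $\theta_a$ be $\pm du/u$ on the disc of $p_a^\pm$ and zero on the other discs, and put $\theta_t=\sum_at_a\theta_a$.

Let $L$ be the space of holomorphic one-forms on $\Sigma^\circ$ with zero periods on all collars and all inherited $A$-cycles. An element of $L$ that extends holomorphically over the discs is zero. Riemann's bilinear relation gives
\begin{equation}\label{eq:isotropy}
 \pair{\textstyle\int\ell}{\ell'}=0,\qquad\ell,\ell'\in L.
\end{equation}

\begin{lemma}\label{lem:split}
A holomorphic one-form $\eta$ on the collars with zero periods has a unique decomposition $\eta=df+\ell$, where $\ell\in L$ and $f$ is holomorphic on the discs and zero at the centers. The expression $\pair{\int\eta}{B(\cdot,p)}$ equals $df(p)$ for $p$ inside the contour, and $-\ell(p)$ for $p$ outside.
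\end{lemma}
\begin{proof}
Define $df$ and $\ell$ by these formulas. The normalization of $B$ gives $\ell\in L$. Moving the contour across $p$ produces the residue $\eta(p)$, so $\eta=df+\ell$. If $df+\ell=0$, then $\ell$ extends over the discs and vanishes.
\end{proof}

The \emph{source} $f_b$ of the family is defined by
\begin{equation}\label{eq:source}
 \omega_{0,1}(b)=\omega^{\cB}_{0,1}+\theta_{t(b)}+df_b+\ell_b,\qquad\ell_b\in L .
\end{equation}
It is holomorphic in $b$ and zero at $b=0$. The next lemma is the uniqueness statement on which the comparison rests.

\begin{lemma}\label{lem:rigid}
Let $\eta\in L$. Suppose that on every block of the central fiber, the form
$\sum_j\eta(z_j)\prod_{k\ne j}(Y-y(z_k))$
extends holomorphically to the $u$-disc. Then $\eta=0$.
\end{lemma}
\begin{proof}
Write the form as $P(u,Y)\,du$ and put $Y=y(z_j)$. This gives $\eta=P(u,y)\,du/H_y$. On a smooth block, $du/H_y=-dy/H_u$ is holomorphic. At a node, $H_y=\pm2M_au$, so $\eta$ has at most simple poles at $p_a^\pm$. Their residues vanish because $\eta\in L$. Thus $\eta$ extends over all the discs.
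\end{proof}

\subsection{Holomorphy of the correlators}

From now on $z_1,\dots,z_r$ in \eqref{eq:loop} are all the points of a block over $u$.

\begin{lemma}\label{lem:block}
Let $b\in T^*$ and $1/2<\rho\le2$. If $I\subset\Sigma^\circ$ avoids the parts of the blocks over $|u|<\rho$, then $\cE_g[\omega(b)]/du^r$ is holomorphic for $|u|<\rho$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_m$ be the points of the block over $u_0$. In \eqref{eq:loop}, let the sheets through $q_c$ lie over a separate variable $u_c$. The result is meromorphic near $(u_0,\dots,u_0)$, with poles at most along the hyperplanes $u_c=u_0$. Fix $c$, and group the terms by the set $J$ of other points that share a factor with a sheet through $q_c$. The factors containing those sheets add up to the local expressions $\cE_h[\omega](u_c,Y;J)$ at $q_c$, and the remaining factors do not depend on $u_c$. By \ref{R2} there is no pole along $u_c=u_0$. Now restrict to the diagonal.
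\end{proof}

\begin{proposition}\label{prop:holo}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The difference $B_b-B$ extends holomorphically to $(\Sigma^\circ)^2\times T$ and vanishes at $b=0$.
\item Each stable $\omega_{g,n}(b)$ extends holomorphically to $(\Sigma^\circ)^n\times T$.
\end{enumerate}
All these forms belong to $L$ in each variable.
\end{proposition}
\begin{proof}
(a) Let $K_b$ be the dualizing sheaf of $\Sigma_b$ and $\mathsf g$ its arithmetic genus. For $p\in\Sigma^\circ$ we have $H^1(K_b(2p))=0$. By Grauert's theorem, the spaces $H^0(K_b(2p))$ form a vector bundle of rank $\mathsf g+1$ over $\Sigma^\circ\times T$. Consider the coefficient of the double pole, the inherited $A$-periods, and the periods on a maximal homologically independent set of vanishing cycles. A section killed by these $\mathsf g+1$ functionals is holomorphic on the normalization of $\Sigma_b$ and has zero $A$-periods, so it vanishes. Hence the functionals trivialize the bundle. The section with values $(1,0,\dots,0)$ is $B_b(\cdot,p)$ for $b\in T^*$ and $B(\cdot,p)$ for $b=0$.

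(b) Let $b\in T^*$, and choose the contour so that $p$ and $I$ lie outside it. Since $B_b$ has zero neck periods, $B_b(p,\cdot)$ has a primitive $\beta_p$ inside the contour on each block. By \ref{R1}, $\omega_{g,n+1}(p,I)=\pair{\beta_p}{\omega_{g,n+1}(\cdot,I)}$. Put $Y=y(z)$ in \eqref{eq:leading} and divide by $H_y\,du^{r-1}$. By Lemma~\ref{lem:block}, the left side becomes a holomorphic one-form inside the contour. Therefore
\begin{equation}\label{eq:contour}
 \omega_{g,n+1}(p,I)=-\Bigl\langle\beta_p,\frac{\cE_g'[\omega](u,y;I)}{H_y\,du^{r-1}}\Bigr\rangle .
\end{equation}
On a neck, $du/v$ is holomorphic with nonzero period. We may thus fix the constant in $\beta_p$ so that $\oint\beta_p\,du/v=0$ on both collars. This condition determines $\beta_p$ on each collar separately, so by (a) it is holomorphic for $b\in T$. On the other blocks we make $\beta_p$ vanish at a fixed point of the collar. As $H_y\ne0$ on the collars, (b) follows from \eqref{eq:contour} by induction on $2g+n$. The period conditions hold on $T^*$ by \ref{R1}, and on $T$ by continuity.
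\end{proof}

This proof applies over any parameter space on which the branch values of the blocks stay in $|u|<1/2$. Part (a) does not involve $\lambda$.

\section{Eigenvalue integral and factorization}\label{sec:integral}

\subsection{The genus expansion}

On the disc with center $q$ choose a coordinate $\xi$ with $u=\xi^r$, where $r=1$ at a node preimage. Write $f=\sum_{m\ge1}f_{q,m}\xi^m$ there, and regard the $f_{q,m}$ as formal variables. Define one-forms $\zeta_{q,m}\in L$ and an insertion operator $\nabla$ by
\[
 \int_q^{z'}B(z,\cdot)=\sum_{m\ge1}\zeta_{q,m}(z)\,\xi(z')^m,\qquad
 \nabla_z=\sum_{q,m}\zeta_{q,m}(z)\frac{\partial}{\partial f_{q,m}} .
\]
The only pole of $\zeta_{q,m}$ is at $q$, with principal part $\xi^{-m-1}d\xi$. So $\pair\phi\nabla$ is the derivative in the direction of a source $\phi$.

Let $\cF(f)$ be the last sum in \eqref{eq:action} with $D=0$. It involves only the $f_{q,m}$ with $q\in R$. On the discs of $R$, let $\phi_D$ be the primitive of $\int_DB$ that vanishes at the centers. By \ref{R1}, the last sum in \eqref{eq:action} equals $\cF(f+\hbar\phi_D)$.

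Put $S'=S+\sum\mu_au_{a,i}^2/2\hbar$. The meaning of \eqref{eq:G} is $G=\log\mathbb E\,e^{S'}$. Here $e^{S'}$ is expanded in the eigenvalues and in $f$, and $\mathbb E$ is the Wick expectation for independent Gaussian Hermitian matrices of sizes $N_a$ and variances $\hbar/\mu_a$.

\begin{lemma}\label{lem:genus}
After the substitution $N_a=t_a/\hbar$, we have $G=\sum_{g\ge0}\hbar^{2g-2}G_g(t,f)$. Each homogeneous component of $G_g$ is a polynomial in $t$ and finitely many $f_{q,m}$, and $G|_{t=0}=\cF$.
\end{lemma}
\begin{proof}
Give each eigenvalue weight $1$, and give $\hbar$, $t_a$ and $f_{q,m}$ weight $2$. The quadratic part of $\hbar^{-1}\int_D\omega^{\cB}_{0,1}$ cancels in $S'$, so every monomial of $S'$ has positive weight. Each weight contains finitely many monomials in $\hbar^{\pm1}$, $f$ and the power sums, because the correlators have poles of finite order. Gaussian moments are polynomial in $N$ and preserve the weight. Hence each weight component of $G$ is a polynomial in $\hbar^{\pm1}$, $N$ and $f$.

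Put $P_{a,m}=\hbar\sum_iu_{a,i}^m$. Each term of $S'$ is a multiple of $\hbar^{2h-2}$, for some $h\ge0$, times a monomial in $f$ and the $P_{a,m}$. By the ribbon graph expansion, a cumulant of $n$ of the $P_{a,m}$ is a sum over $h\ge0$ of $\hbar^{2h-2+2n}$ times a monomial of positive degree in $t$. Now $G$ is a sum over connected bipartite graphs, whose vertices are terms of $S'$ and cumulants. A graph with $e$ edges and first Betti number $b_1$ carries the exponent
\[
 \sum_v(2h_v-2)+2e=2\Bigl(\sum_vh_v+b_1\Bigr)-2
\]
of $\hbar$. At $t=0$ only the graphs without cumulant vertices survive.
\end{proof}

\subsection{Identification of the correlators}

Define a system $w$ by $w_{g,n}=\nabla_{z_1}\cdots\nabla_{z_n}G_g$ in the stable range, and
\begin{equation}\label{eq:w}
 w_{0,1}=\omega_{0,1}^{\cB}+\theta_t+df+\nabla G_0,\qquad w_{0,2}=B+\nabla\nabla G_0 .
\end{equation}

\begin{proposition}\label{prop:SD}
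On every block, and for $I$ outside the blocks, the Laurent series $\cE_g[w]/du^r$ contains no negative power of $u$.
\end{proposition}
\begin{proof}
For $p$ outside the discs, $\nabla_p\,df(z)=B(p,z)$. Applying $\nabla_p$ to $\cE_g[w]$ therefore adjoins $p$ to $I$, and it suffices to take $I=\emptyset$. By polynomiality we may also take $t=\hbar N$ with $N\in\mathbb Z_{\ge0}^\delta$.

For a series $A(f)$, let $\cE\{A\}$ be the sum of $\prod_KA_K$ over the partitions of $\{z_1,\dots,z_r\}$, where
\[
 A_{\{z\}}=Y\,du+\omega^{\cB}_{0,1}+\theta_t+df+\hbar^2\nabla_zA,\qquad
 A_{\{z,z'\}}=\hbar^2B+\hbar^4\nabla_z\nabla_{z'}A,
\]
and $A_K=\bigl(\prod_{z\in K}\hbar^2\nabla_z\bigr)A$ for $|K|\ge3$. Then $\cE\{G\}=\sum_g\hbar^{2g}\cE_g[w]$. By the chain rule, $e^A\cE\{A\}$ is obtained from $e^A$ by a linear differential operator in $f$ that does not depend on $A$. This operator commutes with $\mathbb E$, so
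\begin{equation}\label{eq:commute}
 e^G\,\cE\{G\}=\mathbb E\bigl(e^{S'}\cE\{S\}\bigr).
\end{equation}
We also have
\[
 \hbar^2\nabla_zS=\hbar\int_DB(z,\cdot)+\hbar^2(\nabla_z\cF)(f+\hbar\phi_D).
\]

\emph{Blocks of $R$.} The last formula shows that $\cE\{S\}$ is $\cE\{\cF\}$ evaluated at $f+\hbar\phi_D$. The part of $\cE\{\cF\}$ of degree $k$ in $f$ is obtained by applying $\pair f\cdot^{\otimes k}/k!$ to the $k$ points $I$ in $\sum_g\hbar^{2g}\cE_g[\omega^{\cB}](u,Y;I)$. Here the contour encloses the $z_j$, so that $\pair f{B(z_j,\cdot)}=df(z_j)$. By \ref{R2} there are no negative powers, even before integration.

\emph{Necks.} Drop the index $a$ and put $W=\sum_i(u-u_i)^{-1}$, expanded in the $u_i$. At the points $p^\pm(u)$ we have $\theta_t+\hbar\int_DB=\pm\hbar W\,du+\hbar\int_DB^{\rm reg}$. Define power series $Y_\pm(u)$ by
\[
 Y_\pm\,du=\Bigl(\omega^{\cB}_{0,1}+df+\hbar\int_DB^{\rm reg}+\hbar^2(\nabla\cF)(f+\hbar\phi_D)\Bigr)(p^\pm(u)).
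\]
Differentiating \eqref{eq:action} gives $\hbar\,\partial_{u_i}S=Y_+(u_i)-Y_-(u_i)$. The two-point term of $\cE\{S\}$ is regular at $u=0$. Hence, modulo nonnegative powers of $u$,
\[
 \frac{\cE\{S\}}{du^2}\equiv(Y+Y_++\hbar W)(Y+Y_--\hbar W)
 \equiv-\hbar^2\Bigl(W^2+\sum_i\frac{\partial_{u_i}S}{u-u_i}\Bigr).
\]
Finally,
\[
 \Bigl(W^2+\sum_i\frac{\partial_{u_i}S}{u-u_i}\Bigr)\Delta^2e^S
 =\sum_i\partial_{u_i}\Bigl(\frac{\Delta^2e^S}{u-u_i}\Bigr).
\]
The formal Gaussian integral of a total derivative is zero, so \eqref{eq:commute} has no negative powers.
\end{proof}

\begin{proposition}\label{prop:corr}
For all $g\ge0$ and $n\ge1$, the Taylor series of $\omega_{g,n}(b)$ at $b=0$ is $w_{g,n}(t(b),f_b)$. In particular, the Taylor series of $\ell_b$ is $(\nabla G_0)(t(b),f_b)$.
\end{proposition}
\begin{proof}
The substitution is defined because $t(0)=0$ and $f_0=0$. For both systems, the Taylor coefficients of \eqref{eq:loop} extend holomorphically to the $u$-discs. This follows from Lemma~\ref{lem:block} and Proposition~\ref{prop:holo} for $\omega$, and from Proposition~\ref{prop:SD} for $w$.

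The difference $w_{0,1}-\omega_{0,1}=\nabla G_0-\ell_b$ has coefficients in $L$. It has no constant term, since $G_0(0,f)$ starts in degree three. Subtract the two expressions \eqref{eq:loop} with $g=0$ and $I=\emptyset$. Any coefficient of lowest degree in the difference then satisfies the hypothesis of Lemma~\ref{lem:rigid}. So $w_{0,1}=\omega_{0,1}$.

We continue by induction on $2g+n$. Fix $I$ outside the blocks. The difference $(w_{g,n+1}-\omega_{g,n+1})(\cdot,I)$ has coefficients in $L$, and the terms $\cE'_g$ in \eqref{eq:leading} agree for the two systems. Again its coefficients of lowest degree vanish by Lemma~\ref{lem:rigid}, so it is zero. Analytic continuation in $I$ completes the step.
\end{proof}

The case $\delta=0$ contains the variational formula of \cite{EO}, in the generality we need.

\begin{corollary}\label{cor:var}
On the smooth fibers, the stable correlators and the $F_g$ with $g\ge1$ are locally holomorphic in the parameters, and
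\[
 \partial\omega_{g,n}=\sum_q\Res_q(\partial\Phi)\,\omega_{g,n+1},\qquad
 \partial F_g=\sum_q\Res_q(\partial\Phi)\,\omega_{g,1}.
\]
\end{corollary}
\begin{proof}
Take the given smooth fiber as the central one. The form $\partial\omega_{0,1}=(\partial H)\,du/H_y$ is holomorphic on the blocks. Hence $\partial f_b=\partial\Phi$ up to constants, and Proposition~\ref{prop:corr} gives the first formula. Together with the symmetry of $\omega_{1,2}$, it shows that the one-form defining $F_1$ is closed.

By \eqref{eq:contour}, $\omega_{g,n}$ is homogeneous of degree $2-2g-n$ in $\lambda$. The first formula for the rescaling of $\lambda$ thus reads $\pair\Phi{\omega_{g,2}}=(1-2g)\omega_{g,1}$. For $g\ge2$ we obtain
\[
 (2-2g)\,\partial F_g=\pair{\partial\Phi}{\omega_{g,1}}+\pair{\Phi\otimes\partial\Phi}{\omega_{g,2}}=(2-2g)\pair{\partial\Phi}{\omega_{g,1}}.\qedhere
\]
\end{proof}

\subsection{Shrinking the necks at constant periods}

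The loop equations do not see a function of $t$ added to $G_g$. To compare the free energies, we deform both sides to a Gaussian limit while keeping $t$ fixed.

For $|\ep|<2$, form a curve $\Sigma_{b,\ep}$ by gluing to $\Sigma^\circ$ the blocks of $R$ at the parameter $\ep b$, together with the necks
\[
 v^2=(u-\ep^2e_a(b))^2-\ep^2\tau_a(b).
\]
For $\ep\ne0$, equip these necks with
\begin{equation}\label{eq:deform}
 y=y_a^{\rm ev}(u,b)+\ep^{-2}k_aM_a(u,b)v,\qquad
 k_a(b,\ep)=\frac{c_a(e_a,\tau_a,b)}{c_a(\ep^2e_a,\ep^2\tau_a,b)} .
\end{equation}
This defines spectral curves $\cS_{b,\ep}$ with $\cS_{b,1}=\cS_b$. By \eqref{eq:period}, their periods $t_a(b)$ do not depend on $\ep$. Put $m_a(b)=k_a(b,0)M_a(0,b)$, so that $t_a=m_a\tau_a/2$ and $m_a(0)=\mu_a/2$.

\begin{lemma}\label{lem:limitF}
As $\ep\to0$, locally uniformly for $b\in T^*$,
\[
 F_g(\cS_{b,\ep})\to F_g(\cB)+\sum_aC_gt_a^{2-2g}\quad(g\ge2),\qquad
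 d_bF_1\to-\frac1{12}\sum_a\frac{dt_a}{t_a}.
\]
\end{lemma}
\begin{proof}
On each neck put $u=\ep\tilde u$ and $v=\ep\tilde v$. On compact sets, the neck and its one-form converge to the Gaussian curve $\tilde v^2=\tilde u^2-\tau_a$ with $\lambda=m_a\tilde v\,d\tilde u$. The blocks of $R$ converge to those of $\cB$. By Proposition~\ref{prop:holo}(a), $B_{b,\ep}-B$ is holomorphic on $(\Sigma^\circ)^2\times T\times\{|\ep|<2\}$. It vanishes at $\ep=0$, where the fiber is $\Sigma_0$.

Let $U=u-\ep^2e_a+v$ and $V=u-\ep^2e_a-v$, so that $UV=\ep^2\tau_a$. Consider $B_{b,\ep}$ with one point on a neck and the other on a neck or on a collar of $R$. If both points lie on the same neck, subtract $dU\,dU'/(U-U')^2$. In each neck variable the result is holomorphic with zero period. It therefore expands in the forms $U^{m-1}dU$ and $V^{m-1}dV$ with $m\ge1$. The coefficients are integrals over the circles $|U|=2$ and $|V|=2$, which lie in the collars, so they satisfy Cauchy bounds uniform in $\ep$. On compact subsets of the rescaled neck we have $U,V=O(\ep)$, and so the result tends to zero.

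Thus the one-form and the bidifferential converge to those of the disjoint union of $\cB$ and $\delta$ Gaussian curves. Apply \eqref{eq:contour} to the blocks of $R$ and to small discs around the two ramification points of each rescaled neck. By induction all correlators converge on these contours. The integrals \eqref{eq:Fg} then converge as well, and \eqref{eq:gauss} gives their limits.
\end{proof}

For fixed $\ep\ne0$, the curves $\cS_{b,\ep}$ form a standard family. Since $k_a(0,\ep)=1$, its background differs from $\cB$ only in the one-form on the node discs, where $\mu_a$ becomes $\ep^{-2}\mu_a$. Let $G^\ep$ be its eigenvalue integral and $f_{b,\ep}$ its source. We combine the background one-form and the source into a function $\varphi$ on the discs, zero at the centers, so that
\begin{equation}\label{eq:varphi}
 \omega_{0,1}(b,\ep)=d\varphi+\theta_{t(b)}+\ell,\qquad\ell\in L .
\end{equation}

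\begin{lemma}\label{lem:limitG}
Regard $t$ and $b$ as independent. The Taylor coefficients of $G_g^\ep(t,f_{b,\ep})$ in $(t,b)$ are holomorphic for $|\ep|<2$. At $\ep=0$, the series is zero for $g\ge1$ and equals $-\frac12\sum_at_a^2\log(2m_a/\mu_a)$ for $g=0$. Moreover,
\begin{equation}\label{eq:dG}
 \frac{d}{d\ep}\Bigl(G_g^\ep(t,f_{b,\ep})+\delta_{g,0}\sum_at_a^2\log\ep\Bigr)=\pair{\partial_\ep\varphi}{\nabla G^\ep_g}.
\end{equation}
\end{lemma}
\begin{proof}
The action depends on $\ep$ only through $\varphi$. The denominator in \eqref{eq:G} is proportional to $\prod_a\ep^{N_a^2}$. Differentiating under the formal integral gives \eqref{eq:dG}.

On the collars of $R$ we have $\omega_{0,1}(b,\ep)-\omega_{0,1}^{\cB}=O(\ep)$. On the collar of $p_a^\pm$,
\[
 \omega_{0,1}(b,\ep)=-y_a^{\rm ev}du\mp k_aM_a\Bigl(\ep^{-2}u-e_a-\frac{\tau_a}{2u}\Bigr)du+O(\ep^2).
\]
So $\omega_{0,1}(b,\ep)-\theta_{t(b)}$ is $O(\ep)$ modulo forms that extend over the discs. Lemma~\ref{lem:split} gives $\ell=O(\ep)$. It follows that $f_{b,\ep}=O(\ep)$ on the discs of $R$, and that
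\[
 d\varphi=\mp\ep^{-2}k_aM_au\,du+O(1)
\]
on the disc of $p_a^\pm$. All the error terms are holomorphic in $(b,\ep)$.

Now substitute $u_{a,i}=\ep\tilde u_{a,i}$. The Gaussian weight becomes independent of $\ep$. Every coefficient of $S$ becomes holomorphic for $|\ep|<2$, and $S|_{\ep=0}=-\hbar^{-1}\sum m_a\tilde u_{a,i}^2$. By Lemma~\ref{lem:genus}, each Taylor coefficient of $G^\ep_g$ involves finitely many coefficients of $S$. At $\ep=0$ the normalized integral is $\prod_a(2m_a/\mu_a)^{-N_a^2/2}$.
\end{proof}

\subsection{The factorization theorem}

\begin{theorem}[Eigenvalue factorization]\label{thm:main}
For a standard nodal spectral family, after shrinking $T$, there are holomorphic functions $\cI_g$ on $T$, for all $g\ge1$, with $\cI_g(0)=0$ and such that \eqref{eq:main} holds on $T^*$. As Taylor series at $b=0$,
\[
 \cI_g(b)=G_g(t(b),f_b),\qquad
 \omega_{g,n}(\cS_b)=(\nabla_{z_1}\cdots\nabla_{z_n}G_g)(t(b),f_b)\quad(n\ge1,\ 2g-2+n>0).
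\]
The unstable correlators are given by \eqref{eq:w}.
\end{theorem}
\begin{proof}
The assertions about correlators are Proposition~\ref{prop:corr}. For $g\ge1$ put
\[
 h_g(b,\ep)=\pair{\partial_\ep\varphi}{\omega_{g,1}(b,\ep)}.
\]
By Proposition~\ref{prop:holo}, this is holomorphic on $T\times\{0<|\ep|<2\}$. Hence
\begin{equation}\label{eq:cauchy}
 \cI_g(b)=\frac1{2\pi i}\oint_{|\ep|=3/2}h_g(b,\ep)\log\frac\ep{\ep-1}\,d\ep
\end{equation}
is holomorphic on $T$. Here $\log\frac\ep{\ep-1}=\int_0^1ds/(\ep-s)$. If $h_g$ is the derivative of a function $A(\ep)$ holomorphic on the full disc $|\ep|<2$, then Cauchy's formula shows that \eqref{eq:cauchy} equals $A(1)-A(0)$. We apply this twice.

First let $b\in T^*$. The form $\partial_\ep\omega_{0,1}$ is holomorphic on the blocks. Its neck periods vanish because $t$ is constant, so it has a primitive $\dot\Phi$ on every block. By Corollary~\ref{cor:var}, $\partial_\ep F_g=\pair{\dot\Phi}{\omega_{g,1}}$. On the collars, $d\dot\Phi=d\,\partial_\ep\varphi+\partial_\ep\ell$. Since $\omega_{g,1}\in L$, equation \eqref{eq:isotropy} gives $\partial_\ep F_g=h_g$. By Lemma~\ref{lem:limitF}, the functions $F_g$ with $g\ge2$ and $\partial_{b_j}F_1$ have removable singularities at $\ep=0$. Their values there give \eqref{eq:main}.

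Second, by \eqref{eq:dG} and Proposition~\ref{prop:corr}, the Taylor series of $h_g$ in $b$ is the $\ep$-derivative of $G_g^\ep(t(b),f_{b,\ep})$. By Lemma~\ref{lem:limitG}, the coefficients of the latter are holomorphic on the full disc and vanish at $\ep=0$. So the Taylor series of $\cI_g$ is $G_g(t(b),f_b)$, which has no constant term.
\end{proof}

Any point at which all the $t_a$ vanish may serve as the origin. At each such point, the value of $F_g-\sum_aC_gt_a^{2-2g}$ is therefore the free energy of the normalized fiber. This recovers \eqref{eq:old}, including its dependence on spectator parameters.

\subsection{Vertical nodes and moving punctures}\label{subsec:nonstandard}

\begin{proposition}\label{prop:nonstandard}
For every nodal spectral family and all $g\ge2$, the functions $F_g-\sum_aC_gt_a^{2-2g}$ extend holomorphically to a common neighborhood of $b=0$, with value $F_g(\cB)$ at $0$.
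\end{proposition}
\begin{proof}
Suppose first that the inert branch values are constant. The block at a node is still a plane curve $H(u,y,b)=0$, now of degree $r\ge2$ in $y$. Let $y_0$ be the value of $y$ at the node. Replace the projection $u$ on this block by $u_s=u+s(y-y_0)$, put $\lambda=y\,du_s$, and glue the block to $\Sigma^\circ$ by means of $u_s$. For $|s|\le s_0$ small, this defines curves $\cS_{b,s}$ with backgrounds $\cB^s$. The periods $t_a$ do not depend on $s$, because $y\,dy$ is exact.

For $s\ne0$, no branch of a node is vertical. Apply Theorem~\ref{thm:main}, with parameters $(b,s)$, at each point of the circle $\{b=0,\ |s|=s_0\}$. By compactness, all the functions $F_g(\cS_{b,s})-\sum_aC_gt_a^{2-2g}$ are holomorphic on one neighborhood of this circle. There they equal $F_g(\cB^s)+\cI_g^s(b)$.

By Corollary~\ref{cor:var}, $F_g(\cB^s)$ is holomorphic for $|s|\le s_0$, and so is $F_g(\cS_{b,s})$ when $b\in T^*$. The mean value property gives
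\[
 F_g(\cS_b)=\sum_aC_gt_a^{2-2g}+F_g(\cB)+\frac1{2\pi i}\oint_{|s|=s_0}\cI_g^s(b)\,\frac{ds}s .
\]

If the inert branch values $\rho(b)$ move, treat them as independent parameters $\rho$ of the cover $\Sigma^\circ\to X$. For fixed $\rho$ the preceding case applies, with a background $\cB_\rho$. The proof of Proposition~\ref{prop:holo} shows that all data on the collars are holomorphic in $\rho$. Hence so are $F_g(\cB_\rho)$ and \eqref{eq:cauchy}, and we may put $\rho=\rho(b)$.
\end{proof}

\begin{unnumberedremark}
Condition \ref{cond:embed} cannot be omitted. Take $v^2=u^2-\tau$ and $y=(u-c)v$, with parameters $(c,\tau)$. The central branches are tangent, and $t=-c\tau/2$. Along $c=0$, $\tau\ne0$, the function $F_g$ is holomorphic while $C_gt^{2-2g}$ has a pole.
\end{unnumberedremark}

\section{Applications at the conifold}\label{sec:app}

\subsection{The canonical smoothing}

Fix an irreducible central fiber satisfying \ref{cond:embed}, with non-vertical nodes. Choose disjoint paths $\sigma_a$ in $\widetilde\Sigma$ from $p_a^-$ to $p_a^+$ that avoid the inherited $A$-cycles and the other discs. The form $\vartheta_a=\int_{\sigma_a}B$ has residues $\pm1$ at $p_a^\pm$ and zero $A$-periods. Let $f_a$ be the source with $df_a=\vartheta_a-\theta_a$.

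\begin{lemma}\label{lem:canonical}
There is a unique germ of a standard family $\cS_t$ with this central fiber, parametrized by its vanishing periods $t\in\mathbb C^\delta$, such that $\lambda_t-\lambda_0$ extends holomorphically to $\Sigma^\circ$ with zero inherited $A$-periods. Its source is $\sum_at_af_a$.
\end{lemma}
\begin{proof}
The condition says that $\omega_{0,1}(t)-\omega^{\cB}_{0,1}-\sum_at_a\vartheta_a$ lies in $L$. Equivalently, the source is $\sum_at_af_a$.

Consider tuples of monic polynomials $H(u,Y)$, one for each block and close to the central ones, whose coefficients have absolutely convergent Taylor series on $|u|\le1$. Their roots over $|u|=1$ are simple. They define a one-form $\omega_{0,1}$ in the Wiener algebra of the circles over $|u|=1$, depending holomorphically on $H$. The splitting of Lemma~\ref{lem:split} is a Laurent projection plus an operator with holomorphic kernel, so it is bounded. Thus \eqref{eq:source} defines a holomorphic map $H\mapsto(t,df)$ of Banach spaces.

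At the central point, a variation $\dot H$ changes $\omega_{0,1}$ by $\dot H(u,y)\,du/H_y$. On a block of $R$, the form $du/H_y$ has no zeros and $1,y,\dots,y^{r-1}$ is a basis. So every holomorphic form in the Wiener class occurs exactly once. At a node, $H_y=\pm2M_au$, and every pair of such forms with simple poles of opposite residues occurs exactly once. The derivative of $H\mapsto(t,df)$ is therefore an isomorphism. The inverse function theorem gives a unique $H_t$ with periods $t$ and source $\sum_at_af_a$. We glue these blocks to $\Sigma^\circ$ and rescale $u$.
\end{proof}

The forms $\partial_{t_c}\omega_{0,1}$ are holomorphic on each smooth fiber. Close $\sigma_a$ through its neck to obtain a cycle $\Gamma_a$. As usual, $F_0$ is defined modulo quadratic polynomials by the period matrix:
\[
 \partial_{t_a}\partial_{t_c}F_0=\oint_{\Gamma_a}\partial_{t_c}\omega_{0,1}+\text{const}.
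\]

List all the points $p_a^\pm(u_{a,i})$ as $z_j^\pm$, and put $\widehat D=D+\sum_aN_a\sigma_a$. Let $E$ be the prime form of $\widetilde\Sigma$, with branches fixed by the paths $\sigma_a$. Up to a factor independent of the eigenvalues, the wave function of the background is
\begin{equation}\label{eq:psi}
 \psi=\frac{\prod_{j<k}E(z_j^+,z_k^+)E(z_k^-,z_j^-)}{\prod_{j,k}E(z_j^+,z_k^-)}
 \exp\Biggl(\frac1\hbar\int_D\omega_{0,1}^{\cB}
 +\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_{\widehat D}\!\cdots\!\int_{\widehat D}\omega^{\cB}_{g,n}\Biggr).
\end{equation}
It is a one-form in each $u_{a,i}$. Recall that $\cW_N$ is the formal saddle-point expansion of $\int\psi$ at $u_{a,i}=0$, divided by its leading term.

\begin{theorem}[Geometric transition]\label{thm:transition}
For the canonical smoothing, the series $\cI_0(t)=G_0(t,\sum_at_af_a)$ converges and is $O(|t|^3)$, and $F_0=\frac12\sum_at_a^2\log t_a+\cI_0$ modulo quadratic polynomials. For every $N\in\mathbb Z_{\ge0}^\delta$,
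\[
 \log\cW_N(\hbar)=\sum_{g\ge0}\hbar^{2g-2}\cI_g(N\hbar).
\]
\end{theorem}
\begin{proof}
For $\eta\in L$, Lemma~\ref{lem:split} gives $\eta(p)=\pair{\int B(p,\cdot)}\eta$ when $p$ is outside the contour. Integrate $p$ along $\sigma_a$ between points of the two collars, and take the constant term of the Laurent expansion in both endpoints. Denoting this finite part by f.p., we obtain
\begin{equation}\label{eq:fp}
 \mathrm{f.p.}\int_{\sigma_a}\eta=\pair{f_a}\eta .
\end{equation}
For a stable background correlator, the finite part is the ordinary integral.

Put $f=\hbar\sum_aN_af_a$. By \eqref{eq:fp}, the stable sums in \eqref{eq:action} and \eqref{eq:psi} agree. Since $d_zd_{z'}\log E=B$, the product of prime forms is a constant multiple of
\[
 \prod_a\Delta(u_a)^2\exp\Bigl(\frac12\int_D\!\int_DB^{\rm reg}+\sum_aN_a\int_Ddf_a\Bigr)\prod_{a,i}du_{a,i}.
\]
So $\psi$ is a constant multiple of the integrand in the numerator of \eqref{eq:G}. All terms of $S'$ have positive weight, and hence $\log\cW_N=G(\hbar N,f)=O(\hbar)$. In particular $\cI_0=O(|t|^3)$. Theorem~\ref{thm:main} identifies the terms with $g\ge1$. It remains to treat $F_0$.

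We use the deformation \eqref{eq:deform} with $b=t$. Continue a primitive $\Phi$ of $\omega_{0,1}$ through neck $a$. On the collar of $p_a^\pm$ it equals $\pm t_a\log u$ plus a Laurent series. Let $\Phi_a^\pm$ be the constant term of that series, and put $\Pi_a=\Phi_a^--\Phi_a^+$.

Both $\dot\Phi=\partial_\ep\Phi$ and $\partial_{t_a}\omega_{0,1}$ are holomorphic on the blocks, so $\pair{\dot\Phi}{\partial_{t_a}\omega_{0,1}}=0$. Expand this identity using \eqref{eq:varphi} and \eqref{eq:isotropy}. The constant terms of $\dot\Phi$ pair with $\theta_a$, and we find
\begin{equation}\label{eq:dPi}
 \partial_\ep\Pi_a=\pair{\partial_\ep\varphi}{\partial_{t_a}\ell}-\pair{\partial_{t_a}\varphi}{\partial_\ep\ell}.
\end{equation}
The right side is holomorphic on $T\times\{0<|\ep|<2\}$.

On the other side, put $Q_a=(\partial_{t_a}G_0^\ep)(t,f_{t,\ep})$, with the derivative taken at fixed $f$. By \eqref{eq:dG} and Proposition~\ref{prop:corr}, the total differential of $G_0^\ep(t,f_{t,\ep})+\sum_at_a^2\log\ep$ is
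\[
 \pair{\partial_\ep\varphi}\ell\,d\ep+\sum_a\bigl(Q_a+2t_a\log\ep+\pair{\partial_{t_a}\varphi}\ell\bigr)dt_a .
\]
This form is closed, so $Q_a+2t_a\log\ep$ also satisfies \eqref{eq:dPi}, as a Taylor series in $t$.

The function $\Pi_a-2t_a\log\ep$ is the analogue of $\Pi_a$ in the coordinate $\tilde u=u/\ep$. It is therefore holomorphic at $\ep=0$, where it takes its value for the Gaussian curve. On that curve put $U=\sqrt{m_a/2}\,(\tilde u+\tilde v)$ and $V=t_a/U$. Then $\Phi=t_a\log U-(U^2-V^2)/4$, and the value is $t_a\log(t_a/2m_a)-t_a$. By Lemma~\ref{lem:limitG}, $Q_a|_{\ep=0}=-t_a\log(2m_a/\mu_a)$. Apply the integral \eqref{eq:cauchy} to the common $\ep$-derivative of $\Pi_a-2t_a\log\ep$ and $Q_a$. It shows that at $\ep=1$ the function
\[
 \Pi_a-t_a\log(t_a/\mu_a)+t_a
\]
is holomorphic on $T$, with Taylor series $Q_a$.

Finally, split $\Gamma_a$ at the two collars. On $\Sigma^\circ$ we have $\partial_{t_c}\omega_{0,1}=\vartheta_c+\partial_{t_c}\ell$, so \eqref{eq:fp} gives
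\[
 \oint_{\Gamma_a}\partial_{t_c}\omega_{0,1}=\partial_{t_c}\bigl(\Pi_a+\pair{f_a}\ell\bigr)+\text{const}.
\]
By the chain rule, $Q_a+\pair{f_a}\ell=\partial_{t_a}\cI_0$. This proves the convergence of $\cI_0$ and the formula for $F_0$.
\end{proof}

As a check, take the Painlev\'e~I curve $x=z^2$, $y=z-z^3$, whose node has preimages $z=\pm1$. Here $\omega_{0,3}=\frac12\prod_idz_i/z_i^2$ and $\omega_{1,1}=\frac1{16}(z^{-4}+z^{-2})\,dz$. With $z_i^\pm=\pm s_i$, the integrand near $s_i=1$ is proportional to
\[
 \prod_{i<j}\Bigl(\frac{s_i-s_j}{s_i+s_j}\Bigr)^2\prod_ie^{-(\frac43s_i^3-\frac45s_i^5)/\hbar}\,\frac{ds_i}{2s_i}\,
 \Bigl(1-\hbar\bigl(\tfrac23N^3+\tfrac16N\bigr)+\cdots\Bigr).
\]
Wick's formula gives $\log\cW_N=-\frac\hbar{64}(94N^3+17N)+O(\hbar^2)$. Up to the normalization of $\hbar$, this is the known two-loop multi-instanton coefficient \cite{MSW2}.

\subsection{Hitchin spectral curves as Coulomb gases}

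Let $X$ be a marked compact Riemann surface of genus at least two, and now let $E$ denote its prime form. Take holomorphic one-forms $\phi_1,\dots,\phi_d$ whose differences have simple zeros, and no three of which agree at a point. The union of their graphs in $T^*X$ is a nodal spectral curve of the $GL_d$ Hitchin system. Its nodes $a$ are the zeros $x_a$ of the forms $\phi_j-\phi_k$ with $j<k$. Label the branch on sheet $j$ by $+$, and attach to the node the root $\alpha_a=\mathbf e_j-\mathbf e_k\in\mathbb Z^d$.

Let $b$ range over a neighborhood of this curve in the Hitchin base, and let $\lambda$ be the tautological form. Write $\phi^b_j$ for the holomorphic form on $X$ whose $A$-periods are those of $\lambda_b$ on sheet $j$.

\begin{corollary}\label{cor:hitchin}
Consider the formal integral
\[
 \int\prod_{i<l}E(x_i,x_l)^{(\alpha_i,\alpha_l)}\prod_i\exp\Bigl(-\frac1\hbar\int^{x_i}(\alpha_i,\phi^b)\Bigr)du_i ,
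\]
in which $N_a$ particles of charge $\alpha_a$ are expanded about $x_a$. Here $E$ is written in the local coordinates $u$, the primitives vanish at the $x_a$, and we divide by the leading term at $b=0$. For $g\ge2$, the Taylor series of $F_g(\cS_b)-\sum_aC_gt_a^{2-2g}$ is the coefficient of $\hbar^{2g-2}$ in the logarithm of this integral at $N_a=t_a(b)/\hbar$.
\end{corollary}
\begin{proof}
The background consists of $d$ unramified copies of $X$, so $\cF=0$ and $F_g(\cB)=0$. Stokes' theorem on each sheet gives $\sum_at_a\alpha_a=0$. Hence on sheet $j$ the form
\[
 \eta_j=\phi_j-\phi_j^b+\sum_at_a(\alpha_a)_j\,d\log E(\cdot,x_a)
\]
is single-valued. It has the same collar periods and $A$-periods as $\omega_{0,1}(b)-\omega_{0,1}^{\cB}$. Therefore $df_b=\eta_j-\theta_t$ on the discs of that sheet. Expanding the prime forms as in the proof of Theorem~\ref{thm:transition} identifies the integral with \eqref{eq:G}, and Theorem~\ref{thm:main} applies.
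\end{proof}

Such a duality was proposed by Dijkgraaf--Vafa \cite{DV2}. Its planar limit for the $A_1$ Hitchin system had been established by Diaconescu--Dijkgraaf--Donagi--Hofman--Pantev \cite{DDDHP}. Topological recursion for models with two-body interactions is developed in \cite{BEO}.

\subsection{Gromov--Witten expansions}

Let $Y$ be local $\mathbb P^2$, $\mathbb F_0$ or $\mathbb F_1$, with the framing, conifold frame and spectator domain of \cite[Section~4]{Fac}. It is shown there that the coefficient of $t_A^k$, $k\ge1$, in the genus-$g$ Gromov--Witten potential is $I^{Y,A}_{g,k}=(-1)^{g-1}(-i)^kI_{g,k}$. It is also shown that the stable background correlators are rescaled derivatives of the open Gromov--Witten potentials of $\mathbb C^3$, the resolved conifold, and $\mathcal O(1)\oplus\mathcal O(-3)\to\mathbb P^1$, respectively. Let $\cW^Y_N$ be the one-matrix integral built from them by \eqref{eq:psi}.

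\begin{corollary}\label{cor:gw}
For $g\ge2$ and $k\ge1$,
\[
 I^{Y,A}_{g,k}=(-1)^{g-1}(-i)^k\,[\hbar^{2g-2+k}N^k]\log\cW^Y_N(\hbar).
\]
\end{corollary}
\begin{proof}
Fix the spectator parameter. In the mirror families of \cite[Section~4.1]{Fac} for $\mathbb F_0$ and $\mathbb F_1$, only the coefficient of the interior monomial varies. The same is true for $\mathbb P^2$ after a common rescaling of the two torus coordinates. This rescaling shifts $x$ and $y$ by constants and changes neither $F_g$ nor $t$.

At every puncture, $e^x$ is $0$ or $\infty$, so the families are standard. The derivative of $\lambda$ along the family is a multiple of the Poincar\'e residue of the interior monomial, which is holomorphic at the punctures. The normalizations are rational, so there are no inherited $A$-cycles. By Lemma~\ref{lem:canonical} each family is the canonical smoothing, and Theorem~\ref{thm:transition} applies.
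\end{proof}

Other matrix models for local $\mathbb P^2$ and local $\mathbb F_0$ were obtained from quantized mirror curves in \cite{MZ,KMZ}. Brini \cite{Bri} proved a large-rank description of the conifold potentials of local $\mathbb P^2$.

\end{document}
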